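# Intersecting families with diversity above that of the triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Kupavskii and Zakharov bounds the size of an intersecting family in terms of its diversity. The bound stops improving at the size of the triangle family. For all but finitely many pairs $(n,k)$ with $n>2k$, we continue it with a second sequence of sharp bounds. In particular, Huang's family is a largest counterexample to Frankl's diversity conjecture. We also find the best constant in the weighted Erdős–Ko–Rado inequality proposed by Kupavskii and Zakharov.

## 1. Introduction

Let $n>2k\ge4$ and let $\mathcal F\subset\binom{[n]}k$ be intersecting. Write $\gamma_i(\mathcal F)$ for the number of members avoiding $i$. The *diversity* is $\gamma(\mathcal F)=\min_i\gamma_i(\mathcal F)$, and the maximum degree is $\Delta(\mathcal F)=|\mathcal F|-\gamma(\mathcal F)$. Let $M(d)$ be the largest size of an intersecting family of diversity at least $d$. The *triangle family* $\{A:|A\cap[3]|\ge2\}$ has size and diversity
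$$T=3\binom{n-3}{k-2}+\binom{n-3}{k-3},\qquad D=\binom{n-3}{k-2}.$$

### Previous results

Strengthening a theorem of Frankl [1], Kupavskii and Zakharov [9] proved that for real $3\le u\le k$,
$$\gamma(\mathcal F)\ge\binom{n-u-1}{n-k-1}\ \Longrightarrow\ |\mathcal F|\le\binom{n-1}{k-1}+\binom{n-u-1}{n-k-1}-\binom{n-u-1}{k-1}.$$
The smallest of these bounds, at $u=3$, equals $T$. Kupavskii [7] then determined $M(d)$ for $d\le\binom{n-4}{k-3}$. Thus $M(d)$ is known for all $d\le D$.

Frankl conjectured that $\gamma\le D$ for $n>3k$. This holds for $n>Ck$ (Kupavskii [6]), for $n>36k$ (Frankl and Wang [3]), and for $n\ge\max(4k,6000)$ (Zhang [10]). However, Huang [5] found families with $\gamma>D$ for $n$ up to about $(2+\sqrt3)k$.

For $\gamma>D$, the best improvement on $|\mathcal F|\le T$ that I know of is in [7]:
$$|\mathcal F|\le T-\binom{n-k-2}{k-2}+1\quad\text{if}\quad 0<\gamma-D\le\binom{n-4}{k-2}-\binom{n-k-2}{k-2}+1.\tag{1}$$
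When $n=O(k)$, the saving is an exponentially small fraction of $T$.

### New results

For disjoint $X,Y\subset[n]$ with $|X|=3$ and $|Y|=u$, consider the intersecting family
$$\mathcal G_u=\{A:Y\subset A\}\cup\{A:|A\cap X|\ge2,\ A\cap Y\ne\emptyset\}\subset\binom{[n]}k .$$
It has $T-Z_u$ members, and each point of $X$ is avoided by $D+E_u$ of them, where
$$E_u=\binom{n-u-3}{k-u}+2\binom{n-u-3}{k-u-1}-\binom{n-u-3}{k-2},$$
$$Z_u=3\binom{n-u-3}{k-2}+\binom{n-u-3}{k-3}-3\binom{n-u-3}{k-u-1}-\binom{n-u-3}{k-u}.$$

**Theorem 1.** There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, $n>2k$, and let $3\le u\le k-1$ be an integer. If $\mathcal F\subset\binom{[n]}k$ is intersecting, $\gamma(\mathcal F)>D$ and $\gamma(\mathcal F)\ge D+E_u$, then
$$|\mathcal F|\le T-Z_u .$$

**Corollary 2.** Let $n\ge n_0$, $n>2k$ and $3\le u\le k-1$.

(a) If $E_u>0$, then $M(D+E_u)=T-Z_u$.

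(b) If $\max(1,E_3)\le d-D\le E_3+\binom{n-6}{k-3}$, then
$$M(d)=T-Z_3=10\binom{n-5}{k-3}+5\binom{n-5}{k-4}+\binom{n-5}{k-5}.$$

The range in (b) is nonempty exactly when Huang's family has diversity above $D$. For $n=2k+1$, part (a) applies to every $u$.

For $n\ge3k-2$ we have $E_3\le0$, so *every* intersecting family with $\gamma>D$ has at most $T-Z_3$ members. At $n=3k$ this is $(17/21+o(1))T$, and it is sharp. The saving $Z_u$ is always at least three times the saving in (1).

Kupavskii and Zakharov [9, Problem 1] asked for the largest $C$ such that $\Delta+C\gamma\le\binom{n-1}{k-1}$ for every intersecting family. Kupavskii (see [8]) obtained $C=\frac{n-k-2}{k-2}$ under the restriction $\gamma\le\binom{n-4}{k-3}$. We answer the unrestricted question.

**Theorem 3.** If $n$ exceeds an absolute constant and $n>2k\ge4$, then every intersecting $\mathcal F\subset\binom{[n]}k$ satisfies
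$$\Delta(\mathcal F)+\frac{n-k-1}{k-1}\,\gamma(\mathcal F)\le\binom{n-1}{k-1}.$$
The triangle family gives equality, so the constant is best possible.

Equivalently, $|\mathcal F|\le T-\frac{n-2k}{k-1}(\gamma-D)$. This improves the Kupavskii–Zakharov bound for every $\gamma>D$. I have not computed the absolute constants, so both theorems leave out finitely many pairs $(n,k)$.

### Method and quoted results

The idea of following upper shadows to the middle layer, and the spectral inequality of Lemma 7, appear in Zhang's paper [10]. We prove the form that we need. The decomposition by traces on three points is used in [6, 10], and [10] also combines it with (FK) below.

The new ingredients are an exact three-point criterion (Proposition 6) and a way to find a triple satisfying it. We find the triple in a suitably chosen upper shadow and transfer it back to layer $k$.

Besides the Erdős–Ko–Rado and Kruskal–Katona theorems and the standard spectra of the Johnson and Kneser graphs [4], we use two results.

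**(FW)** [3] If $n>36k$, every intersecting $\mathcal F\subset\binom{[n]}k$ has $\gamma(\mathcal F)\le D$.

**(FK)** [2, Theorem 3 with $u=v=3$] Let $N\ge2\ell\ge6$. Let $\mathcal A,\mathcal B\subset\binom{[N]}\ell$ be cross-intersecting, each of size greater than $\binom{N-1}{\ell-1}-\binom{N-4}{\ell-1}+\binom{N-4}{\ell-3}$. Then some point is avoided by fewer than $\binom{N-4}{\ell-3}$ members of each family.

By (FW), whenever $\gamma>D$ we may assume that $k\ge n/36$, and hence that $k$ is large.

## 2. Notation and shadows

Write $\mathcal F_t$ for the family of $t$-sets containing a member of $\mathcal F$. Put $E=\gamma(\mathcal F)-D$ and $Z=T-|\mathcal F|$.

Define $[x^ay^b]_t=\binom{n-a-b}{t-a}$ and extend linearly to polynomials. We omit the subscript when $t=k$. By Pascal's rule we may use the relation $x+y=1$ inside brackets. Since $n>2k$, we have $[x^ay^b]\ge[x^by^a]$ for $a\le b$.

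Write $P^*(x,y)=P(y,x)$ and $P(p)=P(p,1-p)$. For fixed $P$ and $p=t/n$,
$$\frac{[P]_t}{\binom nt}=P(p)+O(1/n),\qquad n\left(\frac{[P]_{t+1}}{\binom n{t+1}}-\frac{[P]_t}{\binom nt}\right)=P'(p)+O(1/n).\tag{2}$$

For $2\le j\le k-1$ put
$$\alpha_j=[x^2y^{j+1}],\qquad\beta_j=[x^{j+1}y^2],\qquad\Phi_j=\alpha_j-\beta_j .$$
Then $\alpha_{j-1}=\alpha_j+[x^3y^j]$ and $\beta_{j-1}=\beta_j+[x^jy^3]$. Hence
$$\Phi_2=\Phi_3\ge\Phi_4\ge\dots\ge0,\qquad E_u=\beta_{u-1}-\Phi_u,\qquad Z_u=2\Phi_u+\Phi_{u-1}.\tag{3}$$
In particular, $Z_u$ is nonincreasing in $u$, and $E_3=[x^2y^2(3x-1)]$. Also $T-Z_3=[g_3]$ and $T-Z_4=[g_4]$, where
$$g_3=10x^3y^2+5x^4y+x^5,\qquad g_4=g_3+2x^3y^3(y-x).$$
Both polynomials satisfy $g+g^*=1$.

For a binary word $\omega$, let $C_\ell(\omega)$ consist of the $\ell$-subsets of $[N]$ whose characteristic vector begins with $\omega$. Let $\bar\omega$ be the complementary word. Words $\omega_1,\omega_2,\dots$ form a *chain* if none is a prefix of another and, for each $j$, the vectors beginning with one of $\omega_1,\dots,\omega_j$ form an initial segment of the lexicographic order, with $1$ before $0$.

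**Lemma 4.** Take a chain with all $C_\ell(\omega_i)$ nonempty, and weights $(c_i)=(1,\dots,1,\theta,0,\dots,0)$ with $0\le\theta\le1$. Let $\mathcal B\subset\binom{[N]}\ell$ have size at least $\sum c_i|C_\ell(\omega_i)|$.

- For $m\ge\ell$, at least $\sum c_i|C_m(\omega_i)|$ sets of size $m$ contain a member of $\mathcal B$.
- For $m\le N-\ell$, at least $\sum c_i|C_m(\bar\omega_i)|$ sets of size $m$ are disjoint from some member of $\mathcal B$.

*Proof.* By the Kruskal–Katona theorem we may take $\mathcal B$ to be an initial segment. It then contains at least a $c_i$-fraction of $C_\ell(\omega_i)$. The inclusion graph between $C_\ell(\omega_i)$ and $C_m(\omega_i)$ is biregular, so the upper shadow contains at least a $c_i$-fraction of $C_m(\omega_i)$. Taking complements gives the second assertion. ∎

## 3. A three-point criterion

Fix an intersecting $\mathcal F\subset\binom{[n]}k$ and a triple $X$. For $i\in X$, let $b_i$ count the members with trace $\{i\}$ on $X$, and let $a_i$ count the $k$-sets *outside* $\mathcal F$ with trace $X\setminus\{i\}$. Let $b_0$ count the members avoiding $X$, and let $a_0$ count the $k$-sets outside $\mathcal F$ containing $X$. Put $\phi_i=a_i-b_i$.

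For $X=\{i,j,l\}$, comparison with the triangle family on $X$ gives
$$Z=\phi_0+\phi_i+\phi_j+\phi_l,\qquad E\le\gamma_i-D=b_0+b_j+b_l-a_i.\tag{4}$$
Averaging the inequalities for $j$ and $l$, we get
$$E\le b_0+b_i-\tfrac12(\phi_j+\phi_l).\tag{5}$$

Call $(b_i,a_i)$ and $(b_0+b_i,a_0+a_i)$, for $i\in X$, the *standard pairs*. The second pair counts the members avoiding $\{j,l\}$ and the non-members containing $\{j,l\}$.

For $2\le r\le k-1$ we define a polygonal path $\mathcal P_r$ in the space of polynomials. It starts at $0$, and its first steps are
$$x^{r+1}y^2,\quad\text{followed by}\quad x^jy^3\ \ (j=r,r-1,\dots,3).$$
These steps visit $x^{r+1}y^2,x^ry^2,\dots,x^3y^2$. The remaining steps are
$$x^3y^3,\ x^4y^4,\ x^5y^5\quad\text{if }r\le3,\qquad\qquad x^3y^3,\ x^3y^4,\dots,x^3y^r\quad\text{if }r\ge4 .$$
The endpoint $\Gamma_r$ of the path is therefore
$$\Gamma_2=\Gamma_3=x^3y^2+x^3y^3+x^4y^4+x^5y^5,\qquad\Gamma_r=x^2y^2(1-y^{r-1})\quad(r\ge4).$$
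Note that $[\Gamma_3]\le[\Gamma_4]\le\cdots$.

**Lemma 5.** Let $(b,a)$ be a standard pair, and let $P$ be any point of $\mathcal P_r$.

(i) If $b\ge[P]$, then $a\ge[P^*]$.

(ii) If $b\ge[P]$, then the corresponding count for $\mathcal F_t$ is at least $[P]_t$, for every $t\ge k$.

(iii) If $\beta_r\le b\le[\Gamma_r]$, then $a-b\ge\Phi_r$.

(iv) If $i\in X$ and $a_i=\theta\alpha_r$ with $\theta<1$, then $b_i\le\theta\beta_r$ and $b_0\le\theta[x^ry^3]$.

*Proof.* For the pair $(b_i,a_i)$, apply Lemma 4 on $[n]\setminus X$ with the following chain. It begins with $1^r$ and $1^{j-1}0$ for $j=r,\dots,3$. It continues with $101,\ 10011,\ 1001011$ if $r\le3$, and with $10^{j-2}1$ for $j=3,\dots,r$ if $r\ge4$. These words correspond exactly to the steps of $\mathcal P_r$. For the pair $(b_0+b_i,a_0+a_i)$, work on $([n]\setminus X)\cup\{i\}$ and put an extra $1$ in front of every word. This proves (i) and (ii).

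For (iii), write $b=[P]$ with $P$ at or beyond the vertex $x^{r+1}y^2$. By (i), $a-b\ge[P^*-P]$. This expression is linear along each step. At each nonzero vertex it equals some $\Phi_j$ with $2\le j\le r$. Now use (3).

For (iv), apply Lemma 4 with the single word $1^r$, first to the members with trace $\{i\}$ and then to those with empty trace. Outside $X$, both kinds must meet every member with trace $X\setminus\{i\}$. The lemma applies because $k+(k-2)\le n-3$. ∎

**Proposition 6.** Let $3\le u\le k-1$, $E>0$ and $E\ge E_u$. Suppose that a triple $X=\{1,2,z\}$ satisfies
$$b_0+b_z\le[\Gamma_3],\qquad b_1\le[\Gamma_u],\qquad b_2\le[\Gamma_u].\tag{6}$$
Then $Z\ge Z_u$.

*Proof.* For $i\in X$ put $\theta_i=\min(1,a_i/\alpha_u)$. We claim that $\phi_i\ge\theta_i\Phi_u$. If $\theta_i<1$, this follows from Lemma 5(iv). If $\theta_i=1$, it is clear when $b_i\le\beta_u$, and otherwise follows from Lemma 5(iii).

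Let $\theta=\theta_i$ be the smallest of the three numbers. If $\theta<1$, then Lemma 5(iv) gives $b_0+b_i\le\theta\beta_{u-1}$. By (5) and (3), $E\le\theta E_u$. This contradicts the assumptions $E>0$ and $E\ge E_u$.

Thus $\theta=1$, and $\phi_1,\phi_2\ge\Phi_u$. By (5), $b_0+b_z\ge E_u+\Phi_u=\beta_{u-1}$. Lemma 5(iii) now gives $\phi_0+\phi_z\ge\Phi_{u-1}$. Therefore $Z\ge2\Phi_u+\Phi_{u-1}=Z_u$. ∎

## 4. A spectral inequality

**Lemma 7** (cf. [10, Lemma 2.2]). Let $\mathcal A\subset\binom{[n]}t$ be intersecting, with $n/36\le t<n/2$. Put $p=t/n$ and $q=1-p$. Let $\mu$ and $\mu^+$ be the densities of $\mathcal A$ and $\mathcal A_{t+1}$ in their layers, and suppose that $I:=n(\mu^+-\mu)=O(1)$. Then there are $I_1,\dots,I_n\ge0$ with sum $I$ such that
$$\gamma_i(\mathcal A)\Big/\binom nt=q\mu-pqI_i+O(1/n)\quad\text{for every }i,\tag{7}$$
$$\sum_iI_i^2+pI\ \ge\ \frac{(3-p)\mu}{q}+\frac{(1-3p)\mu^2}{p^2q}-O(1/n).\tag{8}$$

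*Proof.* Call $i$ *pivotal* for $B\in\mathcal A_{t+1}$ if $i\in B$ and $B\setminus\{i\}\notin\mathcal A$. Let $\nu(B)$ be the number of pivotal points of $B$. Let $L_i$ be the number of sets for which $i$ is pivotal, and put $I_i=L_i/\binom{n-1}t$. Then
$$L:=\sum_iL_i=(t+1)|\mathcal A_{t+1}|-(n-t)|\mathcal A|=I\binom{n-1}t .$$

Let $d_i$ be the degree of $i$ in $\mathcal A$, and put
$$J_i=d_i\Big/\binom{n-1}{t-1}-\gamma_i\Big/\binom{n-1}t,\qquad N_i=\sum_{i\in B\in\mathcal A_{t+1}}\nu(B).$$
Counting the pairs $A\subset B$ with $A\in\mathcal A$ and $i\in B\in\mathcal A_{t+1}$ gives
$$(n-t)d_i+\gamma_i=(t+1)(\gamma_i+L_i)-N_i .$$
That is, $t\binom{n-1}t(J_i-I_i)=L_i-N_i$. Since $L_i\le N_i\le L$, we obtain $I_i-I/t\le J_i\le I_i$. As $\gamma_i/\binom nt=q\mu-pqJ_i$, this proves (7). It also shows that $\sum J_i^2\le\sum I_i^2+O(1/n)$.

Let $W_j$ be the squared norm, under the uniform probability measure, of the projection of $1_{\mathcal A}$ onto the $j$th eigenspace of the Johnson scheme. Then $W_0=\mu^2$ and $\sum_jW_j=\mu$.

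The centred point indicators span the first eigenspace. Their Gram matrix has the single nonzero eigenvalue $pqn/(n-1)$, and their inner products with $1_{\mathcal A}$ are $pqJ_i$. Hence
$$W_1=\frac{n-1}n\,pq\sum J_i^2\le pq\sum I_i^2+O(1/n).$$
The Laplacian of the Johnson graph has the increasing eigenvalues $\sigma_j=j(n+1-j)$, for $0\le j\le t$. The edge boundary of $\mathcal A$ has size $\sum_B\nu(B)(t+1-\nu(B))\le tL$. Hence $\sum\sigma_jW_j\le npqI$.

The normalised eigenvalues of the Kneser graph are $\lambda_j=(-1)^j\prod_{i=0}^{j-1}\frac{t-i}{n-t-i}$. Since $\mathcal A$ is intersecting, $\sum\lambda_jW_j=0$. Let $f$ be the affine function with $f(\sigma_2)=\lambda_2$ and $f(\sigma_3)=\lambda_3$. For $j\ge4$ we have $f(\sigma_j)\le\lambda_3\le\lambda_j$. Therefore
$$0\ge\mu^2+\sum_{j\ge1}f(\sigma_j)W_j-(f(\sigma_1)-\lambda_1)W_1 .$$
Write $f(\sigma)=c_0-c_1\sigma/n$. Up to $O(1/n)$ we have $c_0=p^2(3-p)/q^3$, $c_1=p^2/q^3$ and $f(\sigma_1)-\lambda_1=p/q^3$. Thus
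$$\frac{p^2}{q^2}\Big(\sum I_i^2+pI\Big)\ge\mu^2+\frac{p^2(3-p)}{q^3}\mu(1-\mu)-O(1/n).$$
This is (8), because $q^3-p^2(3-p)=1-3p$. ∎

## 5. Proof of Theorem 1

Suppose that there are counterexamples $(n,k,u,\mathcal F)$ with $n\to\infty$. We pass to subsequences freely. We shall find, for large $n$, a triple satisfying (6), which contradicts Proposition 6.

If $n\ge3k-2$, then $E_3\le0$ and $Z_3\ge Z_u$, so $\mathcal F$ is also a counterexample for $u=3$. We may therefore assume that one of the following holds throughout the sequence.

- **Case I:** $u=3$. Put $g=g_3$.
- **Case II:** $u\ge4$ and $n<3k$. Put $g=g_4$.

In both cases $|\mathcal F|>[g]$.

### Step 1. Choice of a layer

Let $t$ be the largest integer with $k\le t<n/2$ and $|\mathcal F_t|>[g]_t$. We claim that $|\mathcal F_{t+1}|\le[g]_{t+1}$. This is clear if $t+1<n/2$. Otherwise $t+1$ equals $n/2$ or $n-t$, and the claim follows from
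$$|\mathcal F_j|+|\mathcal F_{n-j}|\le\binom nj=[g]_j+[g]_{n-j}$$
with $j=t+1$.

Assume that $t/n\to p$ and $k/n\to p_0$, so that $1/36\le p_0\le p\le1/2$. Put
$$q=1-p,\qquad s=pq,\qquad s_0=p_0(1-p_0),\qquad\varepsilon=q-p .$$
Put $\eta=0$ in Case I and $\eta=\varepsilon^2\le1/9$ in Case II.

Densities of upper shadows are nondecreasing. So by (2), Lemma 7 applies to $\mathcal F_t$ with $\mu\to g(p)$ and $I\le g'(p)+o(1)$.

Relabel the points so that $I_1\ge I_2\ge\cdots$, and assume that $I_i\to s^2v_i$ for each fixed $i$. Put $S=\sum v_i^2$ and $V=g'(p)/s^2$. Then $\sum v_i\le V$. Also $\sum I_i^2\to s^4S$, because $\sum_{i>m}I_i^2\le I^2/m$.

Lemma 4 with the word $11$ gives $\gamma_i(\mathcal F_t)\ge[x^2y]_t$. Thus (7) and (8) yield
$$s^3v_1\le q\,(g(p)-p^2),\qquad s^4S\ge\frac{(3-p)g(p)}q+\frac{(1-3p)g(p)^2}{p^2q}-pg'(p).$$

In Case I, $g(p)=p^3(10-15p+6p^2)$, and expanding gives
$$V=30,\qquad v_1\le6+\frac{3p-1}s\le8,\qquad S\ge144-\frac{9\varepsilon^2}{q^2}.$$
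Since $S\le30v_1$, the identity
$$30\Big(6+\frac{3p-1}s\Big)-\Big(144-\frac{9\varepsilon^2}{q^2}\Big)=\frac{3(10-15p+6p^2)(4p-1)}{pq^2}$$
forces $p\ge1/4$. Hence $\varepsilon/q\le2/3$ and
$$S\ge140.\tag{9}$$

In Case II, $g(p)=g_3(p)+2s^3\varepsilon$ with $\varepsilon\le1/3$, and expanding gives
$$V=29+7\eta<30,\qquad v_1\le6+\frac{2(1-3\varepsilon)}{1-\varepsilon^2}+\varepsilon+\varepsilon^2\le8-5\varepsilon+3\varepsilon^2\le8,$$
$$S\ge152+\frac{\varepsilon^2(15+96\varepsilon+42\varepsilon^2+8\varepsilon^3+3\varepsilon^4)}{(1+\varepsilon)^2}\ge152+15\eta+100\eta^2.\tag{10}$$
The last step uses $66\varepsilon/(1+\varepsilon)^2\ge100\varepsilon^2$.

In both cases $s\ge3/16$, so $s+s^2>2/9$.

### Step 2. Choice of a triple

In this step all counts refer to $\mathcal F_t$. The *mass* of a pair of counts $(b,a)$ is the limit of $(a+b)/\binom nt$.

The members avoiding $\{i,j\}$ and the non-members containing $\{i,j\}$ together number $[x^2]_t+\gamma_i+\gamma_j-|\mathcal F_t|$. By (7), this pair has mass
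$$p^2+\varepsilon g(p)-s^3(v_i+v_j)=s^2+s^3(12+2\eta-v_i-v_j).\tag{11}$$

For $z\in\{3,4,5,6\}$, let $s^3m_z$ be the mass of $(b_0,a_0)$ for the triple $\{1,2,z\}$. A set avoiding $\{1,2\}$ either avoids one of these four triples or contains $\{3,4,5,6\}$. Likewise, a set containing $\{1,2\}$ either contains one of the triples or avoids $\{3,4,5,6\}$. The exceptional sets have total limiting density $p^4q^2+p^2q^4=s^2-2s^3$. So (11) gives
$$m_3+m_4+m_5+m_6\ge14+2\eta-v_1-v_2 .$$

Choose $z\in\{3,4,5,6\}$ maximising $w=v_z+m_z$. Put $X=\{1,2,z\}$ and $h=v_2+w$. Then
$$v_2+v_3\le h,\qquad3v_2+v_3+v_4+v_5+v_6\le4h+v_1-14-2\eta.\tag{12}$$

By (11), the standard pairs $(b_0+b_z,a_0+a_z)$, $(b_1,a_1)$ and $(b_2,a_2)$ have masses $s^2+2s^3\tau$, where $\tau$ is respectively
$$\tau_0=6+\eta-\frac{v_1+v_2}2,\qquad\tau_1=6+\eta-\frac h2,\qquad\tau_2=6+\eta-\frac{v_1+w}2 .$$
Note that $\tau_2\le\tau_1$ and $\tau_0+\tau_2=12+2\eta-(h+2v_1)/2$.

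### Step 3. Return to layer $k$

Take one of these three pairs, with parameter $\tau$. Let $b$ be its first coordinate *for the original family* $\mathcal F$. Put $\hat\tau=\max(\tau,-1)$. We claim that for large $n$,
$$\tau<\tfrac32\ \Longrightarrow\ b<[\Gamma_4],\tag{13}$$
$$\tau\le\tfrac{11}9\ \Longrightarrow\ b<[\Gamma_3]\quad\text{and}\quad b\Big/\binom nk\le s_0^2(p_0+\hat\tau s_0)+o(1).\tag{14}$$

Let $P$ be a fixed point of $\mathcal P_3$ or $\mathcal P_4$ such that $P(p)+P^*(p)$ exceeds the mass. By Lemma 5(i), the count for $\mathcal F_t$ is less than $[P]_t$. By Lemma 5(ii), $b<[P]$. The bounds by $[\Gamma_4]$ and $[\Gamma_3]$ follow, since
$$(\Gamma_4+\Gamma_4^*)(p)=s^2+3s^3,\qquad(\Gamma_3+\Gamma_3^*)(p)=s^2+2s^3(1+s+s^2).$$

For the last bound, take $\tau'$ slightly larger than $\hat\tau$. The path $\mathcal P_3$ has a point
$$P=x^3y^2+c_1x^3y^3+c_2x^4y^4+c_3x^5y^5$$
with $c_1\ge-1$, $c_2,c_3\ge0$ and $c_1+c_2s+c_3s^2=\tau'$. As above, $b<[P]$. Since $s_0\le s$, we have $P(p_0)\le s_0^2(p_0+\tau's_0)$. Letting $\tau'$ decrease to $\hat\tau$ proves (14).

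From now on all counts refer to $\mathcal F$.

### Step 4. A dichotomy

Put $(\bar v,\bar h)=(6,86/9)$ in Case I and $(\bar v,\bar h)=(15/2+\eta,\ 9+2\eta)$ in Case II. We claim that
$$h>\bar h\qquad\text{or}\qquad h+2v_1>\bar h+2\bar v.\tag{15}$$

Suppose that both inequalities fail. Then $7h+3v_1\le7\bar h+3\bar v\le3V$. With $\lambda=(V-v_1)/7$, this gives $v_2+v_3\le3\lambda$. Put $\delta_i=v_i-v_6$. Since the $v_i$ are nonincreasing,
$$v_2\delta_2+v_3\delta_3\le3\lambda\delta_2,\qquad v_4\delta_4+v_5\delta_5\le\tfrac32\lambda(\delta_4+\delta_5)\le\lambda(\delta_3+\delta_4+\delta_5).$$
Consequently
$$\sum_{i\ge2}v_i^2\le7\lambda v_6+\sum_{i=2}^5v_i\delta_i\le\lambda(3v_2+v_3+v_4+v_5+v_6).$$
By (12), $S\le\Omega(v_1,h)$, where
$$\Omega(v,h)=v^2+\tfrac17(V-v)(4h+v-14-2\eta).$$
On $[0,8]\times[0,10]$ we have $0<\partial_v\Omega<2\,\partial_h\Omega$, because $V\ge29$. The failure of (15) therefore implies $S\le\Omega(\bar v,\bar h)$.

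In Case I, $\Omega(\bar v,\bar h)=36+24\cdot272/63<140$, contrary to (9). In Case II,
$$\Omega(\bar v,\bar h)=(7.5+\eta)^2+\tfrac17(21.5+6\eta)(29.5+7\eta)<147+62\eta+7\eta^2 .$$
This contradicts (10), as $5-47\eta+93\eta^2>0$ on $[0,1/9]$. So (15) holds.

Below we also use the elementary bounds
$$S\le v_1(v_1-v_2)+30v_2,\qquad S\le v_1(v_1-v_3)+v_2(v_2-v_3)+30v_3.\tag{16}$$

### Step 5. Conclusion in Case I

First we show that $v_1+v_2>9.6$. Suppose not, and put $c=v_2\le4.8$. If $c\le4.5$, then (16) gives $S\le92.16+1.2c+2c^2<140$. If $4.5\le c\le4.8$, the sequence $(v_i)$ is weakly majorised by
$$(9.6-c,\ c,\ c,\ c,\ c,\ c,\ 20.4-4c).$$
The sum of squares of this vector is convex in $c$, with endpoint values $133.02$ and $139.68$. Both possibilities contradict (9).

Hence $\tau_0<11/9$, and (14) gives $b_0+b_z<[\Gamma_3]$. By (15), one of the following three situations occurs.

**(a) $\tau_1<11/9$.** Then (14) gives $b_1,b_2<[\Gamma_3]$, so (6) holds.

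**(b) $\tau_0<0$.** By (14), fewer than $\beta_2$ members avoid $\{1,2\}$. The members with trace $\{1\}$ on $\{1,2\}$, and those with trace $\{2\}$, give two cross-intersecting families of $(k-1)$-sets on $n-2$ points. Each has more than
$$D+E_3-\beta_2=\binom{n-3}{k-2}-\binom{n-6}{k-2}+\binom{n-6}{k-4}$$
members. By (FK), some point $z'$ is avoided by fewer than $\beta_3$ members of each. The triple $\{1,2,z'\}$ satisfies (6).

**(c) $\tau_0\ge0$ and $\tau_0+\tau_2<11/9$.** Then $\tau_2<11/9$, so $b_2<[\Gamma_3]$. Also $\hat\tau_0+\hat\tau_2<11/9$. By (4),
$$a_1\le(b_0+b_z)+b_2-\max(E_3,0).$$
Using (14), we obtain
$$\limsup\frac{a_1}{s_0^2\binom nk}<2p_0+\tfrac{11}9s_0-\max(3p_0-1,0)\le1-p_0+s_0+s_0^2 .$$
The last inequality says that $s_0(\frac29-s_0)\le\max(1-3p_0,0)$. This follows from $\frac29-s_0=\frac19(1-3p_0)(2-3p_0)$.

Since $\Gamma_3^*(p_0)\ge s_0^2(1-p_0+s_0+s_0^2)$, we get $a_1<[\Gamma_3^*]$. Lemma 5(i) gives $b_1<[\Gamma_3]$, so (6) holds.

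### Step 6. Conclusion in Case II

If $v_1+v_2\le10$, then (16) gives $S\le100+2v_2^2\le150$, contrary to (10). So $\tau_0<1+\eta<11/9$, and (14) gives $b_0+b_z<[\Gamma_3]$.

If $h>9+2\eta$, then $\tau_2\le\tau_1<3/2$, and (13) gives (6).

Otherwise (15) gives $h+2v_1>24+4\eta$. Hence $\tau_0+\tau_2<0$ and $v_1>7.5+\eta$. Moreover $v_3>3$. Indeed, $v_1\le8$ and $v_2+v_3\le9.25$, so (16) gives
$$S\le64+22v_3+(9.25-v_3)(9.25-2v_3).$$
This convex function of $v_3$ is below $151$ at both $0$ and $3$, so $v_3\le3$ would contradict (10).

Since $v_2,w\ge v_3>3$, we have $\tau_0,\tau_2<1$. Therefore $\hat\tau_0+\hat\tau_2<0$. By (14), $b_2<[\Gamma_3]$ and $b_0+b_z+b_2<2\beta_2$. Now $[\Gamma_u^*]=\alpha_2+\beta_2-\beta_u$, so (3) gives
$$[\Gamma_u^*]+E_u-2\beta_2=(\Phi_2-\Phi_u)+(\beta_{u-1}-\beta_u)\ge0 .$$
By (4), $a_1<2\beta_2-E_u\le[\Gamma_u^*]$. Lemma 5(i) gives $b_1<[\Gamma_u]$, so (6) holds again. This proves Theorem 1. ∎

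## 6. Proof of Corollary 2

The upper bounds are Theorem 1, so it remains to compute the diversities of the examples. A point outside the defining set of either example has degree at most that of any point inside it. Such points can be ignored.

(a) A point of $Y$ is avoided by
$$[y(3x^2y+x^3)(1-y^{u-1})]\ge[y(3x^2y+x^3)(1-y^2)]=D+E_3+2[x^3y^3]$$
members of $\mathcal G_u$. For $u\ge4$, Lemma 5(iv) applied to $\mathcal G_u$ with $r=3$ gives $E_u\le(\alpha_u/\alpha_3)E_3$. Thus $E_u>0$ implies $E_u\le E_3$, and so $\gamma(\mathcal G_u)=D+E_u$.

(b) Huang's family consists of the $k$-sets containing a block of a fixed $2$-$(6,3,2)$ design. The design has ten pairwise intersecting blocks. Each point is avoided by five blocks, and any four of the six points contain a block. So the family has size $[10x^3y^3+15x^4y^2+6x^5y+x^6]=[g_3]$ and diversity
$$[5x^3y^3+5x^4y^2+x^5y]=D+E_3+\binom{n-6}{k-3}.\qquad∎$$

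## 7. Proof of Theorem 3

Apply Lemma 4 to the members avoiding a point of maximum degree. If $\gamma=\theta D$ with $\theta\le1$, the word $11$ gives
$$\binom{n-1}{k-1}-\Delta\ge\theta[xy^2]=\frac{n-k-1}{k-1}\gamma .$$
So assume that $E>0$, and hence $k\ge n/36$. We must show that $Z\ge\frac{n-2k}{k-1}E$.

Note that $\Phi_2=\frac{n-2k}{k-2}\beta_2$. If $E=\theta\beta_2$ with $\theta\le1$, the chain $11,\ 1011$ gives $Z\ge\theta\Phi_2$, which suffices. If $E>\beta_2$, then $E\ge E_3$, and Theorem 1 gives $Z\ge3\Phi_2$. Thus any counterexample satisfies
$$E>3\beta_2,\qquad|\mathcal F|\le[g_3].$$

Suppose that there are counterexamples with $n\to\infty$. For each such $n$ take one with $k$ as large as possible. Put $\kappa_n=E/[xy^2]$. The Erdős–Ko–Rado theorem on $n-1$ points gives $\kappa_n\le1$. Assume that $k/n\to p$ and $\kappa_n\to\kappa$, and put $q=1-p$. Then $\kappa\ge3p^2$.

Averaging over the points gives $\gamma\le(1-k/n)|\mathcal F|$. Hence $p^2+3p^3q\le g_3(p)$. This simplifies to $pq\ge1/6$, so $p>1/5$.

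Let $\mu_t$ be the density of $\mathcal F_t$, and put
$$c_t=\Big([3x^2y+x^3]_t-\kappa_n\frac{n-2t}{t-1}[xy^2]_t\Big)\Big/\binom nt .$$
As $\mathcal F$ is a counterexample, $\mu_k>c_k$. Lemma 4 with the chain $11,\ 10$ gives $\gamma(\mathcal F_{k+1})\ge[x^2y+\kappa_nxy^2]_{k+1}$.

If $n>2k+2$, the maximality of $k$ now gives $\mu_{k+1}\le c_{k+1}$. If $n=2k+2$, the same inequality holds because $c_{k+1}=1/2$. If $n=2k+1$, then
$$\mu_{k+1}\le1-\mu_k<1-c_k=c_{k+1}+O(n^{-2}).$$
In every case Lemma 7 applies to $\mathcal F$ with $\mu\to c$ and $I\le c'+o(1)$, where
$$c=3p^2-2p^3-\kappa q^2(1-2p),\qquad c'=6pq+2\kappa q(2-3p).$$

By (7), $p(I_i+p)\le c-\kappa pq+o(1)$ for every $i$. Inserting this into (8) gives
$$c'(c-\kappa pq)\ge c\cdot\frac{p^2(3-p)+(1-3p)c}{pq}=c\Big(c'-\frac{\kappa q^2}p\Big).$$
Since $\kappa>0$, this means $qc\ge p^2c'$, that is,
$$p^2(3-8p)\ge\kappa\big(q^2(1-2p)+2p^2(2-3p)\big).$$
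Using $\kappa\ge3p^2$, we obtain $27p-24p^2\le4$. This is false for $1/5\le p\le1/2$, and the contradiction proves Theorem 3. ∎

## References

1. P. Frankl, *Erdős–Ko–Rado theorem with conditions on the maximal degree*, J. Combin. Theory Ser. A 46 (1987).
2. P. Frankl and A. Kupavskii, *Diversity*, J. Combin. Theory Ser. A 182 (2021); arXiv:1811.01111.
3. P. Frankl and J. Wang, *Improved bounds on the maximum diversity of intersecting families*, European J. Combin. 118 (2024); arXiv:2304.11089.
4. C. Godsil and K. Meagher, *Erdős–Ko–Rado Theorems: Algebraic Approaches*, Cambridge University Press, 2016.
5. H. Huang, *Two extremal problems on intersecting families*, arXiv:1804.11269.
6. A. Kupavskii, *Diversity of uniform intersecting families*, arXiv:1709.02829.
7. A. Kupavskii, *Structure and properties of large intersecting families*, arXiv:1810.00920.
8. A. Kupavskii, *Degree versions of theorems on intersecting families via stability*, arXiv:1810.00915.
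9. A. Kupavskii and D. Zakharov, *Regular bipartite graphs and intersecting families*, arXiv:1611.03129.
10. L. Zhang, *Maximum diversity of intersecting families*, arXiv:2612.08871.
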